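\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\avg}[1]{\langle #1\rangle_Y}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Dispersive homogenization of waves in periodic media:\\
$L^2$ and energy estimates for all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
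\maketitle

\begin{abstract}
Waves in an $\eps$-periodic medium are described by a weakly dispersive
equation of fourth order. Dohnal, Lamacz and Schweizer proved that the
error of this model is of order $\eps$ in $L^2+L^\infty$ for times of
order $\eps^{-2}$. We show that, for localized data, the same equation
has an error of order $\eps$ for \emph{all} times, in $L^2$ and, with a
corrector, in the energy norm, when its solution is evaluated in
slightly strained coordinates. The strain is a near-identity map of the
variable $x/t$. The result holds for bounded measurable coefficients in
every dimension. Without any change of coordinates, the model gives the
envelope of the wave and the energy in every convex set, again up to
$O(\eps)$ and for all times. For the wave itself the strain is
necessary: in a dispersive medium, no stable constant coefficient
equation of second order in time is accurate in $L^2$ for all times.
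\end{abstract}

\medskip {\bf Keywords:} wave equation, large time homogenization,
dispersive model, Bloch analysis, strained coordinates

\medskip {\bf MSC:} 35B27, 35L05, 35B40

\section{Introduction}

A long wave in a finely structured medium slowly breaks up into a train
of oscillations. Dispersive effective equations capture this process,
but an equation of finite order has so far been justified in $L^2$ only
up to a time that is a negative power of the period. This article
determines what the simplest such equation says about the wave after
that time.

We consider real solutions of
\begin{equation}\label{eq:wave}
  \del_t^2u^\eps=\nabla\cdot(a^\eps\nabla u^\eps)
  \qquad\text{in }\R^n\times(0,\infty),\quad n\ge1,
\end{equation}
where $a^\eps(x)=a_Y(x/\eps)$ and $a_Y$ is symmetric, uniformly elliptic
and periodic with cell $Y=(-\pi,\pi)^n$. Unless stated otherwise, the
initial condition is
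\begin{equation}\label{eq:initial}
  u^\eps(\cdot,0)=f,\qquad \del_tu^\eps(\cdot,0)=0 .
\end{equation}
We write $L_\eps=-\nabla\cdot a^\eps\nabla$ and $D=-\ri\nabla$. The norm
of $L^2(\R^n)$ is $\|\cdot\|$, the unitary Fourier transform of $f$ is
$\hat f$, and $\avg{\cdot}$ is the mean over $Y$.

\subsection*{Known results on dispersive models}

\subsubsection*{Bloch analysis}
Santosa and Symes \cite{SS} traced the dispersion of long waves to the
smallest eigenvalue $\mu(k)$ of
$L(k)=-(\nabla_y+\ri k)\cdot a_Y(\nabla_y+\ri k)$ on periodic functions.
Near $k=0$,
\begin{equation}\label{eq:Taylor}
  \mu(k)=A(k)+C(k)+O(|k|^6).
\end{equation}
Here $A(k)=Ak\cdot k$ is the form of the homogenized matrix, and $C$ is
a quartic form, the Burnett tensor. Conca, Orive and Vanninathan
\cite{COV} showed that $C\le0$. Truncating \eqref{eq:Taylor} therefore
gives an ill-posed equation unless $C\equiv0$.

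\subsubsection*{Rigorous approximation results}
A well-posed model was justified by Lamacz \cite{La} for $n=1$, and by
Dohnal, Lamacz and Schweizer \cite{DLS14,DLS15} for $n\le3$. It reads
\begin{equation}\label{eq:model}
  \del_t^2w^\eps=A(\nabla)w^\eps+\eps^2E(\nabla)\del_t^2w^\eps
  -\eps^2F(\nabla)w^\eps ,
\end{equation}
with forms $E,F\ge0$ of degrees two and four such that $-C=EA-F$.
Theorem 2.2 of \cite{DLS15} states that, for $a_Y\in C^1$ and
$f\in L^1\cap L^2$ with compactly supported $\hat f$,
\begin{equation}\label{eq:DLS}
  \sup_{0\le t\le T_0\eps^{-2}}
  \|u^\eps(t)-w^\eps(t)\|_{L^2+L^\infty}\le C_0\eps .
\end{equation}

Longer times were reached by raising the order of the equation. Benoit
and Gloria \cite{BG}, Allaire, Lamacz and Rauch \cite{ALR}, and Abdulle
and Pouchon \cite{AP} treat every time scale $\eps^{-N}$, with an order
that grows with $N$. The sharpest estimate of this type that we know is
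due to Duerinckx, Gloria and Ruf \cite{DGR}. For well-prepared waves,
their expansion of order $\ell$ has an error of order
$(C_0\eps)^\ell(1+t)$ in $L^2$ and in energy. It can be summed for
band-limited sources, at the price of an effective operator of infinite
order. For recent one-dimensional models of arbitrary order see
\cite{LK}. Related works concern profile functions \cite{LS}, operator
estimates for the non-dispersive model \cite{DS}, and large-scale decay
estimates \cite{DG}.

\subsection*{New results}

We keep the fourth order equation \eqref{eq:model} and work in norms in
which the waves do not decay.

\paragraph{Approximation for all times.}
The guiding picture is the following. At a time $t\gg\eps^{-2}$, the wave
train has length of order $\eps^2t$. The terms neglected in
\eqref{eq:Taylor} displace its crests by a distance of order $\eps^4t$.
This is eventually many wavelengths, but it always remains a fraction
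$\eps^2$ of the length of the train. Theorem \ref{thm:main} shows that
one change of variables removes the displacement. For band-limited data
with $|x|^{1/2}f\in L^2$,
\begin{equation}\label{eq:intro}
  \sup_{t>0}\big\|u^\eps(x,t)-w^\eps\big(t\,\Psi(x/t),t\big)\big\|
  \le C_0\eps,
  \qquad \Lip(\Psi-\id)\le C_0\eps^2 .
\end{equation}
The map $\Psi$ is the same for all times and for all data with a given
bandwidth. The theorem contains \eqref{eq:DLS}. It also covers data that
are not band-limited and, without a rate, every $f\in L^2$. We impose no
regularity on $a_Y$ and no non-degeneracy on $C$.

\paragraph{Envelope and energy.}
Section \ref{sec:energy} gives two consequences in which $\Psi$ does not
appear. For all times and up to $O(\eps)$, equation \eqref{eq:model}
predicts the envelope of $u^\eps$ in $L^2$ and the energy in every convex
set. These quantities are thus determined by $A$ and $C$ alone, however
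late they are observed. We also prove the analogue of \eqref{eq:intro}
in the energy norm.

\paragraph{Optimality.}
One would like to have \eqref{eq:intro} with $\Psi=\id$. Section
\ref{sec:opt} shows that this holds if and only if $C\equiv0$, and that
spatial derivatives of higher order in the model do not help. It also
shows that the rate $\eps$ and the weight $|x|^{1/2}$ are sharp.

\paragraph{Method.}
We show that the remainder in \eqref{eq:Taylor} is $O(|k|^2|C(k)|)$,
also in directions where $C$ vanishes. This leads to a division lemma
that is uniform in the direction of propagation. The lemma allows us to
exchange Fourier multipliers for functions of $x/t$.

Several of the underlying ideas are classical. Strained coordinates go
back to Lighthill \cite{Li}, and the matching of phases by a change of
variables to Chester, Friedman and Ursell \cite{CFU}. We construct $\Psi$
by Moser's homotopy argument \cite{Mo}, using the commuting operators
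$x-t\nabla\omega(D)$. Phase corrections that depend on $x/t$ are familiar
from long-range scattering \cite{Ya}.

\section{The weakly dispersive equation for all times}

\subsection{Main approximation result}

\begin{assumption}\label{ass}
The field $a_Y:\R^n\to\R^{n\times n}$ is measurable, $Y$-periodic and
symmetric, and $\gamma|\xi|^2\le a_Y\xi\cdot\xi\le\gamma^{-1}|\xi|^2$ for
some $\gamma>0$ and all $\xi\in\R^n$. The real forms $E$ and $F$, of
degrees two and four, are non-negative on $\R^n$ and satisfy $-C=EA-F$.
\end{assumption}

Every pair $E,F$ from \cite{DLS15} is admissible, and so is a large
multiple $E$ of $A$ with $F=C+EA$. The dispersion relation of
\eqref{eq:model} is
\begin{equation}\label{eq:mutilde}
  \tilde\mu=\frac{A+F}{1+E}=A+\frac{C}{1+E}.
\end{equation}
We set $\omega_\eps(\xi)=\eps^{-1}\mu(\eps\xi)^{1/2}$,
$\tilde\omega_\eps(\xi)=\eps^{-1}\tilde\mu(\eps\xi)^{1/2}$ and
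\[
  U(t)=e^{-\ri t\sqrt{L_\eps}},\qquad
  V(t)=e^{-\ri t\omega_\eps(D)},\qquad
  W(t)=e^{-\ri t\tilde\omega_\eps(D)} .
\]
For real $f\in L^2$, the solutions of \eqref{eq:wave} and
\eqref{eq:model} with the data \eqref{eq:initial} are
$u^\eps=\Re U(t)f$ and $w^\eps=\Re W(t)f$.

We write $|\xi|_A=A(\xi)^{1/2}$ and say that $f$ has \emph{bandwidth}
$\Lambda\ge1$ if $\hat f$ is supported in $\{|\xi|_A\le\Lambda/2\}$. The
sign $\lesssim$ hides a constant that depends only on $n$, $\gamma$, $E$
and the order of any derivative involved. Further dependence is
indicated by a subscript.

\begin{theorem}[Approximation for all times]\label{thm:main}
Let Assumption \ref{ass} hold. There is $\delta_0=\delta_0(n,\gamma,E)>0$
and, for each $\delta\in(0,\delta_0]$, a bi-Lipschitz map
$\Psi_\delta:\R^n\to\R^n$ that depends only on $a_Y$, $E$ and $\delta$,
with the following properties.
\begin{enumerate}
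\item {\bf Strain.} The map $\Psi_\delta$ sends each ray from the origin
  onto itself, is the identity on $\{z:A^{-1}z\cdot z\ge1\}$, and satisfies
  \begin{equation}\label{eq:Psi}
    \|\Psi_\delta-\id\|_{L^\infty}\lesssim\delta^4,\qquad
    \Lip(\Psi_\delta-\id)\lesssim\delta^2 .
  \end{equation}
  We put $\Phi_t(x)=t\,\Psi_\delta(x/t)$ and
  $\Err(t)=\|u^\eps(\cdot,t)-w^\eps(\Phi_t(\cdot),t)\|$.
\item {\bf Band-limited data.} Let $f\in L^2$ have bandwidth $\Lambda$,
  and let $\delta=\Lambda\eps\le\delta_0$. Then, for all $t>0$,
  \begin{equation}\label{eq:main1}
    \Err(t)\lesssim_\Lambda\eps\|f\|
    +\big\|\min\{1,\eps^4t,\eps^2|x|\}\,f\big\| .
  \end{equation}
  In particular,
  $\sup_{t>0}\Err(t)\lesssim_\Lambda\eps\,\|(1+|x|)^{1/2}f\|$.
\item {\bf General data.} Let $\delta=\sqrt\eps\le\delta_0$. Then
  \begin{equation}\label{eq:main2}
    \sup_{t>0}\Err(t)\lesssim\eps\,\big(\|f\|_{H^2}+\|xf\|_{H^2}\big).
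  \end{equation}
  For every $f\in L^2$, we have $\sup_{t>0}\Err(t)\to0$ as $\eps\to0$.
\end{enumerate}
\end{theorem}

We choose $\delta_0$ so small that $\Lip(\Psi_\delta-\id)\le1/2$. Then
composition with $\Phi_t$ is uniformly bounded on $L^2$. Integration
along the segment from $x$ to $\Phi_t(x)$ gives
\begin{equation}\label{eq:shift}
  \|h\circ\Phi_t-h\|\lesssim\delta^4t\,\|\nabla h\| .
\end{equation}
Hence \eqref{eq:main1} implies
$\|u^\eps(t)-w^\eps(t)\|\lesssim_\Lambda(\eps+\eps^4t)\|f\|$ without any
decay assumption on $f$. This contains \eqref{eq:DLS}.

\subsection{Proof of Theorem \ref{thm:main}}

The theorem follows from two propositions. The first is a standard
Bloch approximation, compare \cite{SS,DLS14}. We prove it under
Assumption \ref{ass} in Subsection \ref{ssec:Bloch}.

\begin{proposition}[Bloch approximation]\label{prop:Bloch}
There is $\delta_0>0$ such that, if $\hat f$ is supported in
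$\{|\xi|_A\le\delta_0/\eps\}$, then
$\|U(t)f-V(t)f\|\lesssim\eps\|\nabla f\|$ for all $t$. On this set,
$|\omega_\eps(\xi)-\tilde\omega_\eps(\xi)|\lesssim\eps^4|\xi|^5$.
\end{proposition}

The second proposition is the main step. It is proved in Subsections
\ref{ssec:division} and \ref{ssec:strain}. Let
$\mathcal A_\lambda=\{\lambda/2\le|\xi|_A\le2\lambda\}$.

\begin{proposition}[Comparison of the homogeneous flows]\label{prop:comp}
For $\delta\le\delta_0$ there are a map $\Psi_\delta$ as in item 1 of
Theorem \ref{thm:main} and a continuous function
$\Theta_\delta:\R^n\to\R$ with the following property. Let $\eps>0$ and
$\Lambda=\delta/\eps$, and let $\hat h\in H^1$ be supported in
$\mathcal A_\lambda$, where $2\lambda\le\Lambda$. Then, for all $t>0$,
\begin{align}
  \|V(t)h-(W(t)h)\circ\Phi_t\|&\lesssim\delta^2\lambda\,\|xh\|,
  \label{eq:strain}\\
  \|V(t)h-e^{\ri t\Theta_\delta(x/t)/\eps}\,W(t)h\|
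  &\lesssim\delta^2\Lambda\,\|xh\| .\label{eq:phase}
\end{align}
\end{proposition}

Fix a smooth function $\vartheta$ with $\vartheta=1$ for $|\xi|_A\le1$
and $\vartheta=0$ for $|\xi|_A\ge2$. For
$\lambda\in\{\Lambda/2,\Lambda/4,\dots\}$ we set
\[
  h_\lambda=\big(\vartheta(D/\lambda)-\vartheta(2D/\lambda)\big)h,
  \qquad \Pi h=\sum_\lambda h_\lambda=\vartheta(2D/\Lambda)h .
\]
The trace inequality on hyperplanes gives
$\|\hat h\|_{L^2(\mathcal A_\lambda)}\lesssim\lambda^{1/2}\|\hat h\|_{H^1}$.
Therefore
\begin{equation}\label{eq:dyadic}
  \|h_\lambda\|+\lambda\|xh_\lambda\|\lesssim
  \|\hat h\|_{L^2(\mathcal A_\lambda)}
  +\lambda\|\nabla\hat h\|_{L^2(\mathcal A_\lambda)}
  \lesssim(\lambda^{1/2}+\lambda)\,\|(1+|x|)h\| .
\end{equation}
For $\lambda\ge1$, the middle expression is also
$\lesssim\lambda^{-1}(\|h\|_{H^2}+\|xh\|_{H^2})$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item 1 is part of Proposition \ref{prop:comp}. Let
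$Th=V(t)\Pi h-(W(t)\Pi h)\circ\Phi_t$. Proposition \ref{prop:Bloch} yields
\begin{equation}\label{eq:split}
  \Err(t)\lesssim\|f-\Pi f\|+\eps\|\nabla\Pi f\|+\|Tf\| .
\end{equation}

{\em Item 2.} Here $\Pi f=f$. Put $m=\min\{1,\eps^4t\}$. The bound on
$\omega_\eps-\tilde\omega_\eps$, together with \eqref{eq:shift} and the
boundedness of $T$, gives $\|Th\|\lesssim_\Lambda m\|h\|$. Summing
\eqref{eq:strain} with the help of \eqref{eq:dyadic} gives
$\|Th\|\lesssim_\Lambda\eps^2\|(1+|x|)h\|$. We apply the first bound to
the restriction of $f$ to $\{\eps^2|x|>m\}$ and the second to the
remaining part of $f$. This proves \eqref{eq:main1}. The last claim
follows from $\min\{1,\eps^2|x|\}\le\eps|x|^{1/2}$.

{\em Item 3.} Here $\Lambda=\eps^{-1/2}$, so
$\|f-\Pi f\|\lesssim\eps\|f\|_{H^2}$. By \eqref{eq:strain} and the two
bounds in and after \eqref{eq:dyadic},
\[
  \|Tf\|\lesssim\eps\sum_\lambda\min\{\lambda^{1/2},\lambda^{-1}\}
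  \big(\|f\|_{H^2}+\|xf\|_{H^2}\big).
\]
The sum is bounded, and \eqref{eq:main2} follows. The convergence for
$f\in L^2$ follows by density, since $\Err(t)\lesssim\|f\|$.
\end{proof}

\subsection{The first Bloch eigenvalue}\label{ssec:Bloch}

For $k\in\C^n$, let $\chi_k=k\cdot\chi\in H^1_\per(Y)$ be the solution
with mean zero of $\nabla\cdot a_Y(k+\nabla\chi_k)=0$. We write
$J(y)k=k+\nabla\chi_k(y)$. Dot products are bilinear. The homogenized
form is $A(k)=\avg{a_YJk\cdot Jk}$, so that
\[
  q_k=a_YJk\cdot Jk-A(k)
\]
has mean zero. Local boundedness of weak solutions
\cite[Theorem 8.17]{GT} gives $\|\chi\|_{L^\infty}\lesssim1$. Test the
$j$-th cell equation with $\chi_j\varphi^2$, where $\varphi$ is real and
smooth. This gives
$\int|Je_j|^2\varphi^2\lesssim\int|Je_j||\varphi|(|\varphi|+|\nabla\varphi|)$.
By density we obtain the well-known multiplier estimate (see \cite{ZP})
\begin{equation}\label{eq:mult}
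  \|J\varphi\|_{L^2}\lesssim\|\varphi\|_{H^1},
\end{equation}
both for periodic functions on $Y$ and for functions on $\R^n$.

Let $\cH$ be the space of complex functions in $H^1_\per(Y)$ with mean
zero. It carries the bilinear form
$[\phi,\eta]=\avg{a_Y\nabla\phi\cdot\nabla\eta}$ and the norm
$\|\phi\|_\cH=[\phi,\bar\phi]^{1/2}$. We define $p(k)\in\cH$ by
\[
  [p(k),\eta]=\avg{q_k\eta}\qquad\text{for all }\eta\in\cH .
\]
By \eqref{eq:mult}, $p$ is a quadratic form with values in $\cH$, and
$\|p(k)\|_\cH\lesssim|k|^2$. It is real for real $k$. The formula for $C$
in the next lemma is a version of the one in \cite{COV}. What we need in
addition is the bound on the remainder.

\begin{lemma}[Relative Taylor expansion]\label{lem:mu}
There is $k_0=k_0(n,\gamma)\in(0,1/2)$ such that $\mu$ extends to an even
holomorphic function on $\{k\in\C^n:|k|<k_0\}$. On this ball,
\begin{equation}\label{eq:rel}
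  C(k)=-[p(k),p(k)],\qquad
  |\mu(k)-A(k)-C(k)|\lesssim|k|^2\|p(k)\|_\cH^2 .
\end{equation}
For real $k$ there is an eigenfunction $\psi_k$, continuous in $k$, with
\begin{equation}\label{eq:psi}
  \|\psi_k-1-\ri\chi_k\|_{H^1(Y)}\lesssim|k|^2 .
\end{equation}
\end{lemma}

\begin{proof}
We pass to the harmonic coordinates $y+\chi(y)$ in the Bloch phase. By
\eqref{eq:mult}, multiplication by $e^{\pm\ri\chi_k}$ is an isomorphism
of $H^1_\per(Y)$. We look for an eigenvalue $A(k)+\nu$ with eigenfunction
$\psi_k=e^{\ri\chi_k}(1+\phi)$, $\phi\in\cH$, and use test functions
$e^{-\ri\chi_k}\eta$. The eigenvalue problem becomes
\[
  [\phi,\eta]+\ri\avg{a_YJk\cdot((1+\phi)\nabla\eta-\eta\nabla\phi)}
  +\avg{(q_k-\nu)(1+\phi)\eta}=0
\]
for all $\eta\in H^1_\per(Y)$. Define operators on $\cH$ by
$[T_0\phi,\eta]=\avg{\phi\eta}$ and
\[
  [T_1(k)\phi,\eta]=\ri\avg{a_YJk\cdot(\phi\nabla\eta-\eta\nabla\phi)},
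  \qquad [T_2(k)\phi,\eta]=\avg{q_k\phi\eta}.
\]
By \eqref{eq:mult}, $T_j$ has norm $\lesssim|k|^j$. With respect to
$[\cdot,\cdot]$, the operators $T_0$ and $T_2$ are symmetric and $T_1$ is
antisymmetric. We take first $\eta=1$ and then $\eta\in\cH$, and use that
$a_YJk$ is divergence free. The problem turns into
\[
  \nu=[p,\phi],\qquad (I+T_1+T_2-\nu T_0)\phi=-p .
\]
For small $|k|$, the resulting scalar equation
\begin{equation}\label{eq:nu}
  \nu=-\big[p,(I+T_1+T_2-\nu T_0)^{-1}p\big]
\end{equation}
has a unique small solution by the contraction principle. This solution
is holomorphic in $k$ and satisfies $|\nu|\le2\|p\|_\cH^2$. It is even,
since replacing $k$ by $-k$ transposes the operator in \eqref{eq:nu}. As
$[p,T_1p]=0$, the Neumann series gives
$\nu=-[p,p]+O(|k|^2\|p\|_\cH^2)$.

For real $|k|<1/2$, the second eigenvalue of $L(k)$ is at least
$\gamma/4$, by comparison with the Laplacian. Hence $A(k)+\nu=\mu(k)$ for
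small real $k$, which proves \eqref{eq:rel}. Finally, \eqref{eq:psi}
follows from $\|\phi\|_\cH\lesssim|k|^2$, the boundedness of $\chi$, and
\eqref{eq:mult}.
\end{proof}

By \eqref{eq:mutilde} and $|C(k)|\le\|p(k)\|_\cH^2$, the estimate in
\eqref{eq:rel} also holds for $\tilde\mu$, after decreasing $k_0$ in
dependence on $E$.

We recall the Bloch decomposition in the form that we use, see
\cite{Ku}. For $G(y,\xi)$ periodic in $y$ and supported in
$|\xi|<1/(2\eps)$, let
\[
  \cS G(x)=(2\pi)^{-n/2}\int G(x/\eps,\xi)\,e^{\ri\xi\cdot x}\,d\xi .
\]
Then $\|\cS G\|^2=\int\avg{|G(\cdot,\xi)|^2}\,d\xi$ and
$\nabla\cS G=\cS(\eps^{-1}\nabla_y+\ri\xi)G$. For bounded continuous
$\varphi$, we have
$\varphi(L_\eps)\cS G=\cS\,\varphi(\eps^{-2}L(\eps\xi))G$.

\begin{proof}[Proof of Proposition \ref{prop:Bloch}]
Let $P_\eps f=\cS(\psi_{\eps\xi}\hat f(\xi))$. Then
$U(t)P_\eps f=P_\eps V(t)f$, and \eqref{eq:psi} gives
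$\|P_\eps f-f\|\lesssim\eps\|\nabla f\|$. The same bound holds with
$V(t)f$ in place of $f$. Since $U(t)$ is unitary, the first claim
follows. The second follows from $|\mu-\tilde\mu|\lesssim|k|^6$.
\end{proof}

\subsection{Division lemma}\label{ssec:division}

Proposition \ref{prop:comp} concerns only Fourier multipliers. After a
linear change of variables we may therefore assume that
$A(k)=k\cdot k$ in this subsection and the next. For $s\in[0,1]$ let
\[
  \mu_s=(1-s)\mu+s\tilde\mu,\qquad \omega_s=\sqrt{\mu_s},\qquad
  \dot\omega_s=\del_s\omega_s .
\]
Every $\mu_s$ is even and holomorphic near $0$ and satisfies
\eqref{eq:rel}, uniformly in $s$. For small real $k\ne0$, Cauchy's
estimates give
\[
  |\del^\alpha(\omega_s-|k|)|\lesssim|k|^{3-|\alpha|},\qquad
  |\del^\alpha\dot\omega_s|\lesssim|k|^{5-|\alpha|}.
\]
We consider the two symbols
\begin{equation}\label{eq:m}
  m^0_s(k)=\vartheta(k/\delta)\,
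  \frac{\dot\omega_s(k)}{k\cdot\nabla\omega_s(k)},\qquad
  m^1_s(k)=\vartheta(k/\delta)\,\dot\omega_s(k).
\end{equation}
They are supported in $|k|\le2\delta$ and satisfy
$|\del^\alpha m^j_s|\lesssim|k|^{4+j-|\alpha|}$. The next lemma expresses
them as functions of the group velocity $\nabla\omega_s$. Its bounds are
uniform although the Hessian of $\omega_s$ may degenerate.

\begin{lemma}[Division]\label{lem:div}
Let $\delta_0$ be small, $\delta\le\delta_0$, $s\in[0,1]$ and
$j\in\{0,1\}$. For every $z\in\R^n$ there are a real number
$\beta^j_s(z)$ and a smooth field $B_z$ on $\{0<|k|<4\delta\}$ such that
\begin{gather}
  \beta^j_s(z)-m^j_s(k)=B_z(k)\cdot(z-\nabla\omega_s(k)),\label{eq:div}\\
  |\del_k^\alpha B_z(k)|\lesssim\delta^{2+j}|k|^{-|\alpha|}.\label{eq:B}
\end{gather}
The function $\beta^j_s(z)$ is continuous in $(s,z)$ and vanishes for
$|z|\ge1$. It satisfies $|\beta^j_s|\lesssim\delta^{4+j}$ and
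$\Lip(\beta^j_s)\lesssim\delta^{2+j}$.
\end{lemma}

\begin{proof}
We drop the indices $j$ and $s$ on $m$ and $\beta$. Write $z=re$ with
$r\ge0$ and $|e|=1$, and put $c=-C(e)=\|p(e)\|_\cH^2$. Then
$0\le c\lesssim1$. All constants and radii below are independent of $r$,
$e$, $s$ and $\delta$. For $n=1$, the variables $\eta$ and $\zeta$ are
absent.

\smallskip
{\em Step 1: Coordinates near the ray.}
Write $k=\rho(e+\eta)$ with $\eta\perp e$, and let $\sigma=\rho^2$. Since
$\mu_s$ is even,
\[
  \mu_s(k)=\sigma\big(1+\eta\cdot\eta+N(\sigma,\eta)\big),
\]
where $N$ is holomorphic for small complex $\sigma$ and complex
$|\eta|<1/2$. From \eqref{eq:rel} and
$\|p(e+\eta)-p(e)\|_\cH\lesssim|\eta|$ we obtain
\begin{equation}\label{eq:N}
  N=\sigma C(e+\eta)+O\big(|\sigma|^2(c+|\eta|^2)\big),\qquad
  |N|\lesssim|\sigma|(c+|\eta|^2).
\end{equation}
Let $R=(1+\eta\cdot\eta+N)^{1/2}$. For $\rho>0$ we have
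$\omega_s=\rho R$, and hence
\[
  \nabla\omega_s=b\,e+\zeta,\qquad \zeta=\nabla_\eta R,\qquad
  b=R+2\sigma\del_\sigma R-\eta\cdot\zeta .
\]
At $(\sigma,\eta)=0$ we have $\zeta=0$ and $\nabla_\eta\zeta=I$. By the
inverse function theorem, $(\sigma,\zeta)$ are holomorphic coordinates on
a neighbourhood of $0$ of fixed size, with uniform bounds. They preserve
real points. We regard $\eta$ and $b$ as functions of $(\sigma,\zeta)$.
For a fixed small $\eta_0>0$ and small $\delta_0$, these coordinates
cover the part $|k|<4\delta$ of the cone
$\mathcal C=\{\rho>0,\ |\eta|<\eta_0\}$, and $|\zeta|$ is at most half
the coordinate radius there.

\smallskip
{\em Step 2: The curve on which the group velocity is parallel to $e$.}
Let $\eta_*(\sigma)=\eta(\sigma,0)$. We apply Cauchy's estimate to
\eqref{eq:N} on a ball whose radius is a small multiple of
$\sqrt c+|\eta|$. This gives
$|\nabla_\eta N|\lesssim|\sigma|(\sqrt c+|\eta|)$ for $|\eta|\le1/4$. The
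condition $\zeta=0$ reads $2\eta_*=-\nabla_\eta N$. For small $\sigma$ it
therefore implies
\begin{equation}\label{eq:etastar}
  |\eta_*(\sigma)|\lesssim\sqrt c\,|\sigma| .
\end{equation}
It follows that $C(e+\eta_*)=-c+O(c|\sigma|)$. By \eqref{eq:N},
\[
  R_*(\sigma):=R(\sigma,\eta_*(\sigma))
  =1-\tfrac12c\sigma+O(c|\sigma|^2).
\]
On the curve $\zeta=0$ we have $b=R_*+2\sigma R_*'$. Another application
of Cauchy's estimate yields
\begin{equation}\label{eq:b0}
  b(\sigma,0)=1-\tfrac32c\sigma+O(c|\sigma|^2).
\end{equation}

Let $M(\rho,\zeta)=m(\rho(e+\eta(\rho^2,\zeta)))$ and
$k_*(\rho)=\rho(e+\eta_*(\rho^2))$. By \eqref{eq:rel} and
\eqref{eq:etastar},
$|(\tilde\mu-\mu)(k_*)|\lesssim c|\sigma|^3$, also for complex $\rho$.
Moreover, $\dot\omega_s=(\tilde\mu-\mu)/(2\rho R)$ and
$k\cdot\nabla\omega_s=\rho(R+2\sigma\del_\sigma R)$. Consequently,
\begin{equation}\label{eq:M0}
  M(\rho,0)=\vartheta(k_*(\rho)/\delta)\,\rho^{4+j}M_*(\rho^2),
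  \qquad M_*\text{ holomorphic},\quad |M_*|\lesssim c .
\end{equation}
The factor $c$, which may be arbitrarily small, appears in both
\eqref{eq:b0} and \eqref{eq:M0}. It cancels in the next step.

\smallskip
{\em Step 3: Division on the curve.}
We construct $\beta(z)$ and a function $Q$ on $(0,4\delta)$ such that
\begin{equation}\label{eq:Q}
  \beta(z)-M(\rho,0)=Q(\rho)\big(b(\rho^2,0)-r\big),\qquad
  |Q^{(l)}(\rho)|\lesssim\delta^{2+j}\rho^{-l}.
\end{equation}

{\bf Case 1: $c=0$.} Then $M(\rho,0)=0$. We take $\beta(z)=0$ and $Q=0$.

{\bf Case 2: $c>0$.} By \eqref{eq:b0}, the function
$\tau(\sigma)=(1-b(\sigma,0))/c=\frac32\sigma+O(|\sigma|^2)$ has a
holomorphic inverse on a disc of fixed size. Define $G:\R\to\R$ by
$G(\tau(\rho^2))=M(\rho,0)/c$ for $0<\rho<4\delta$, and by $G=0$
elsewhere. By \eqref{eq:M0}, $G$ is $C^1$ on $\R$ and smooth on
$(0,\infty)$. It is supported in $0\le\tau\lesssim\delta^2$ and satisfies
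$|G^{(l)}(\tau)|\lesssim\tau^{2+j/2-l}$. In particular,
\begin{equation}\label{eq:G}
  |G^{(l+1)}(\tau)|\lesssim\delta^{2+j}\tau^{-l}
  \qquad(\tau>0,\ l\ge0).
\end{equation}
We set
\[
  \tau_z=\frac{1-r}{c},\qquad \beta(z)=c\,G(\tau_z),\qquad
  \tilde Q(\tau)=\frac{G(\tau_z)-G(\tau)}{\tau_z-\tau}.
\]
Since $c(\tau_z-\tau(\sigma))=b(\sigma,0)-r$, the identity in
\eqref{eq:Q} holds with $Q(\rho)=\tilde Q(\tau(\rho^2))$.

The bounds in \eqref{eq:Q} follow from
$|\tilde Q^{(l)}(\tau)|\lesssim\delta^{2+j}\tau^{-l}$, which we now
verify. For $|\tau_z-\tau|\le\tau/2$, differentiate
$\tilde Q=\int_0^1G'(\tau+\theta(\tau_z-\tau))\,d\theta$ and use
\eqref{eq:G}. For $|\tau_z-\tau|>\tau/2$, start from
$|\tilde Q|\le\Lip(G)$ and argue by induction with
\[
  (\tau_z-\tau)\,\tilde Q^{(l)}=l\,\tilde Q^{(l-1)}-G^{(l)},\qquad l\ge1 .
\]

In both cases $|\beta(z)|\lesssim\delta^{4+j}$. If $\beta(z)\neq0$, then
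$\tau_z=\tau(\rho^2)>0$ for some $\rho$ with $M(\rho,0)\ne0$. Thus
\begin{equation}\label{eq:range}
  \beta(z)\ne0\quad\Longrightarrow\quad |z|<1
  \ \text{ and }\ z=\nabla\omega_s(k)\ \text{ for some }0<|k|\le2\delta .
\end{equation}

\smallskip
{\em Step 4: Construction of $B_z$.}
In the cone $\mathcal C$ we write
\[
  M(\rho,\zeta)=M(\rho,0)+M_1\cdot\zeta,\qquad
  b(\sigma,\zeta)=b(\sigma,0)+b_1\cdot\zeta,
\]
where $M_1=\int_0^1\nabla_\zeta M(\rho,\theta\zeta)\,d\theta\in e^\perp$
and $b_1$ is defined in the same way. As functions of $k$, they satisfy
$|\del^\alpha M_1|\lesssim|k|^{4+j-|\alpha|}$ and
$|\del^\alpha b_1|\lesssim|k|^{-|\alpha|}$. By \eqref{eq:Q},
\[
  \beta(z)-m=Q\,(b-r)-(Qb_1+M_1)\cdot\zeta .
\]
Since $z-\nabla\omega_s=(r-b)e-\zeta$, the field $B_z=-Qe+Qb_1+M_1$
satisfies \eqref{eq:div} and \eqref{eq:B} in $\mathcal C$.

Outside the smaller cone $\{\rho>0,\ |\eta|<\eta_0/2\}$, the point
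$k/|k|$ stays at a fixed positive distance from the ray $[0,\infty)e$. As
$\nabla\omega_s=k/|k|+O(\delta^2)$, we have $|z-\nabla\omega_s|\gtrsim1$
there. In this region the field
\[
  B_z=(\beta(z)-m)\,\frac{z-\nabla\omega_s}{|z-\nabla\omega_s|^2}
\]
satisfies \eqref{eq:div} and \eqref{eq:B}. We combine the two fields with
a partition of unity that is homogeneous of degree zero.

\smallskip
{\em Step 5: Regularity of $\beta$.}
Suppose that $\beta_{s'}(z')\ne0$. By \eqref{eq:range},
$z'=\nabla\omega_{s'}(k)$ with $0<|k|\le2\delta$, and \eqref{eq:div}
gives $\beta_{s'}(z')=m_{s'}(k)$. Now use \eqref{eq:div} at an arbitrary
point $(s,z)$ with the same $k$. We find
\[
  |\beta_s(z)-\beta_{s'}(z')|\lesssim|m_s(k)-m_{s'}(k)|
  +\delta^{2+j}|z-\nabla\omega_s(k)|
  \lesssim\delta^{2+j}\big(|s-s'|+|z-z'|\big).
\]
By symmetry this holds whenever one of the two values is non-zero.
Otherwise it is trivial.
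\end{proof}

\subsection{Construction of the strain}\label{ssec:strain}

\begin{proof}[Proof of Proposition \ref{prop:comp}]
Under $(x,t)\mapsto(x/\eps,t/\eps)$, the variable $x/t$ and the ratios
$\lambda\|xh\|/\|h\|$ and $\lambda/\Lambda$ do not change. We may
therefore assume $\eps=1$, so that $\Lambda=\delta$ and
$2\lambda\le\delta$. Fix $t>0$ and put $h_s=e^{-\ri t\omega_s(D)}h$.
Poincar\'e's inequality for $\hat h$ gives $\|h\|\lesssim\lambda\|xh\|$.

\smallskip
{\em Step 1: Exchange of multipliers and functions of $x/t$.}
We claim that
\begin{equation}\label{eq:exchange}
  \big\|t\big(\beta^j_s(x/t)-m^j_s(D)\big)h_s\big\|
  \lesssim\delta^{2+j}\|xh\| .
\end{equation}
Fix $x$ and let $z=x/t$. By \eqref{eq:div} and an integration by parts,
the function on the left has at $x$ the value
\begin{multline*}
  (2\pi)^{-n/2}\int B_z\cdot(x-t\nabla\omega_s)\,
  e^{\ri(k\cdot x-t\omega_s)}\hat h\,dk\\
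  =\ri\,(2\pi)^{-n/2}\int e^{\ri(k\cdot x-t\omega_s)}
  \big(B_z\cdot\nabla\hat h+(\nabla\cdot B_z)\hat h\big)\,dk .
\end{multline*}
We multiply $B_z$ by a cut-off at scale $\lambda$ that equals $1$ near
$\mathcal A_\lambda$ and is supported in
$\lambda/4\le|k|\le4\lambda$. By \eqref{eq:B}, the inverse Fourier
transforms of $B_z$ and $\lambda\nabla\cdot B_z$ are then
$\lesssim\delta^{2+j}\Gamma$, where
$\Gamma(y)=\lambda^n(1+\lambda|y|)^{-n-1}$ does not depend on $z$. Hence
the modulus of the value at $x$ is
\[
  \lesssim\delta^{2+j}\,
  \Gamma*\big(|e^{-\ri t\omega_s(D)}(xh)|+\lambda^{-1}|h_s|\big)(x).
\]
Young's inequality gives \eqref{eq:exchange}.

\smallskip
{\em Step 2: The phase.}
Let $\Theta^s=\int_0^s\beta^1_{s'}\,ds'$ and $\Theta_\delta=\Theta^1$.
Since $m^1_s=\dot\omega_s$ on $\mathcal A_\lambda$,
\[
  \del_s\big(e^{\ri t\Theta^s(x/t)}h_s\big)
  =\ri\,e^{\ri t\Theta^s(x/t)}\,t\big(\beta^1_s(x/t)-m^1_s(D)\big)h_s .
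\]
We integrate over $s\in[0,1]$ and obtain \eqref{eq:phase} from
\eqref{eq:exchange}.

\smallskip
{\em Step 3: The strain.}
Let $\Psi^s$ be the flow defined by
\[
  \del_s\Psi^s=\beta^0_s(\Psi^s)\,\Psi^s,\qquad \Psi^0=\id ,
\]
and put $\Psi_\delta=\Psi^1$. The vector field $\beta^0_s(z)z$ is radial
and vanishes for $|z|\ge1$. Its size is $\lesssim\delta^4$ and its
Lipschitz constant is $\lesssim\delta^2$. By Gronwall's lemma, every
$\Psi^s$ has the properties in item 1 of Theorem \ref{thm:main}.

Let $h'=(k\cdot\nabla\omega_s)(D)h$. Then
$\|xh'\|+\|x\cdot\nabla h\|\lesssim\lambda\|xh\|$. With
$h'_s=e^{-\ri t\omega_s(D)}h'$, a calculation in Fourier variables shows
that
\[
  \del_sh_s=-\ri t\,m^0_s(D)h'_s,\qquad
  x\cdot\nabla h_s=\ri t\,h'_s+e^{-\ri t\omega_s(D)}(x\cdot\nabla h).
\]
By the chain rule, the $s$-derivative of $h_s(t\Psi^s(x/t))$ is the
function
\[
  \ri t\big(\beta^0_s(\cdot/t)-m^0_s(D)\big)h'_s
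  +\beta^0_s(\cdot/t)\,e^{-\ri t\omega_s(D)}(x\cdot\nabla h),
\]
evaluated at $t\Psi^s(x/t)$. We apply \eqref{eq:exchange} to $h'$ and use
$|\beta^0_s|\lesssim\delta^4$. The $L^2$-norm of the derivative is
therefore $\lesssim\delta^2\lambda\|xh\|$. Integration over $s$ gives
\eqref{eq:strain}.
\end{proof}

\section{Envelope and energy distribution}\label{sec:energy}

In this section we compare $u^\eps$ and $w^\eps$ at the same point in
space. The bandwidth $\Lambda$ is fixed and
$\delta=\Lambda\eps\le\delta_0$. Constants may also depend on $\Lambda$
and on the data, but never on $\eps$ or $t$.

The functions $U(t)f$ and $W(t)f$ contain time frequencies of one sign
only, and their real parts are $u^\eps$ and $w^\eps$. They are the
analytic signals of the two waves, and their moduli are the envelopes.

\begin{theorem}[Envelope]\label{thm:envelope}
Let $f$ have bandwidth $\Lambda$, with $(1+|x|)f\in L^2$. Then
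\[
  \sup_{t>0}\big\|\,|U(t)f|-|W(t)f|\,\big\|\lesssim\eps .
\]
For every $f\in L^2$, the left-hand side tends to $0$ as $\eps\to0$.
\end{theorem}

In the energy norm, the initial displacement has to be adapted to the
medium in the usual way. We also allow an initial velocity. The energy
densities are
\[
  e^\eps=|\del_tu^\eps|^2+a^\eps\nabla u^\eps\cdot\nabla u^\eps,\qquad
  e^\eps_{\rm eff}=|\del_tw^\eps|^2+A\nabla w^\eps\cdot\nabla w^\eps .
\]

\begin{theorem}[Energy]\label{thm:energy}
Let $f$ and $g$ be real with bandwidth $\Lambda$, and let
$(1+|x|)f$ and $(1+|x|)g$ belong to $L^2$. Let $u^\eps$ solve
\eqref{eq:wave} with data $(f+\eps\chi(x/\eps)\cdot\nabla f,\,g)$, and
let $w^\eps$ solve \eqref{eq:model} with data $(f,g)$. Then the following
estimates hold for all $t>0$.
\begin{enumerate}
\item {\bf Energy norm.}
  \[
    \|\del_tu^\eps-(\del_tw^\eps)\circ\Phi_t\|
    +\|\nabla u^\eps-J(x/\eps)\,(\nabla w^\eps)\circ\Phi_t\|\lesssim\eps .
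  \]
\item {\bf Energy distribution.} Uniformly over all convex sets
  $\Omega\subset\R^n$,
  \[
    \Big|\int_\Omega e^\eps(x,t)\,dx
    -\int_\Omega e^\eps_{\rm eff}(x,t)\,dx\Big|\lesssim\eps .
  \]
\end{enumerate}
\end{theorem}

Both results rest on the following consequence of Proposition
\ref{prop:comp}.

\begin{lemma}\label{lem:sum}
Let $h$ be a vector-valued function whose components are finite sums of
terms $b(D)f$. Here $f$ is as in Theorem \ref{thm:envelope}, and $b$ is
smooth away from $0$ and positively homogeneous of degree $0$ or $1$.
Then, for all $t>0$,
\[
  \|V(t)h-(W(t)h)\circ\Phi_t\|\lesssim\eps^2,\qquad
  \big\|\,|V(t)h|-|W(t)h|\,\big\|\lesssim\eps .
\]
\end{lemma}

\begin{proof}
As in \eqref{eq:dyadic}, we have
$\|h_\lambda\|+\lambda\|xh_\lambda\|\lesssim\lambda^{1/2}$ for
$\lambda\le\Lambda$. Summing \eqref{eq:strain} gives the first estimate.
For the second, we use \eqref{eq:phase} when $\lambda>\eps^2$ and the
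bound $2\|h_\lambda\|$ otherwise. This gives
\[
  \|V(t)h-e^{\ri t\Theta_\delta(x/t)/\eps}W(t)h\|
  \lesssim\sum_\lambda\min\{\lambda^{1/2},\eps^2\lambda^{-1/2}\}
  \lesssim\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:envelope}]
The estimate follows from Proposition \ref{prop:Bloch} and Lemma
\ref{lem:sum} with $h=f$. The convergence follows by density, since
$U(t)$ and $W(t)$ are unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
{\em Step 1: Bloch approximation in energy.}
Let $v^\eps$ solve $\del_t^2v^\eps+\omega_\eps(D)^2v^\eps=0$ with data
$(f,g)$. Then $P_\eps v^\eps$ solves \eqref{eq:wave}. By \eqref{eq:psi},
its data differ from those of $u^\eps$ by $O(\eps)$ in the energy norm.
This difference is conserved in time. The functions $\del_tv^\eps$ and
$\nabla v^\eps$ are bounded in every $H^l(\R^n)$, uniformly in $t$, and
the same is true for $w^\eps$. A second use of \eqref{eq:psi} gives
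\begin{equation}\label{eq:Bloch-energy}
  \|\del_tu^\eps-\del_tv^\eps\|
  +\|\nabla u^\eps-J(x/\eps)\nabla v^\eps\|\lesssim\eps .
\end{equation}

\smallskip
{\em Step 2: The energy norm.}
Let
\[
  h=\big(g-\ri|D|_Af,\ A^{1/2}\nabla f+\ri A^{1/2}\nabla|D|_A^{-1}g\big),
  \qquad X=V(t)h,\quad \tilde X=W(t)h .
\]
On the support of the data, $\omega_\eps/|\xi|_A$ and
$\tilde\omega_\eps/|\xi|_A$ equal $1+O(\eps^2)$. Hence
\begin{equation}\label{eq:X}
  \|(\del_t,A^{1/2}\nabla)v^\eps-\Re X\|
  +\|(\del_t,A^{1/2}\nabla)w^\eps-\Re\tilde X\|\lesssim\eps^2 .
\end{equation}
By Lemma \ref{lem:sum}, the functions
$\del_tv^\eps-(\del_tw^\eps)\circ\Phi_t$ and
$d=\nabla v^\eps-(\nabla w^\eps)\circ\Phi_t$ are $O(\eps^2)$ in $L^2$.
Moreover $\|\nabla d\|\lesssim1$, since $\Phi_t$ is uniformly
bi-Lipschitz. The rescaled estimate \eqref{eq:mult} gives
$\|J(x/\eps)d\|\lesssim\|d\|+\eps\|\nabla d\|\lesssim\eps$. With
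\eqref{eq:Bloch-energy}, this proves item 1.

\smallskip
{\em Step 3: Averaging over the microstructure.}
We may take $\Omega$ open. Write $q_k=\sum q_{il}k_ik_l$, where the
functions $q_{il}\in L^1(Y)$ have mean zero. By \eqref{eq:Bloch-energy}
and \eqref{eq:X},
\[
  \int_\Omega e^\eps=\int_\Omega|\Re X|^2
  +\sum_{i,l}\int_\Omega q_{il}(x/\eps)\,
  \del_iv^\eps\,\del_lv^\eps+O(\eps).
\]
Each product $\varphi=\del_iv^\eps\del_lv^\eps$ is bounded in
$W^{n+1,1}(\R^n)$. By Sobolev's inequality, its $C^1$-norms on the unit
cubes of a lattice have a bounded sum. A periodicity cell inside $\Omega$
contributes $\lesssim\eps^{n+1}\sup|\nabla\varphi|$ to the integral. A
cell that meets $\del\Omega$ contributes $\lesssim\eps^n\sup|\varphi|$.
In both bounds the supremum is taken over the cell. Since $\Omega$ is
convex, each unit cube meets $\lesssim\eps^{1-n}$ cells of the second
kind. The sum over $i,l$ is therefore $O(\eps)$.

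The Jacobian of $\Phi_t$ is $1+O(\eps^2)$, so Lemma \ref{lem:sum} yields
\begin{equation}\label{eq:PhiOmega}
  \int_\Omega e^\eps=\int_{\Phi_t(\Omega)}|\Re\tilde X|^2+O(\eps).
\end{equation}

\smallskip
{\em Step 4: Removal of the strain.}
The two estimates of Lemma \ref{lem:sum} together show that
$|\tilde X|\circ\Phi_t-|\tilde X|$ is $O(\eps)$ in $L^2$. Hence,
uniformly over all measurable sets $S$,
\begin{equation}\label{eq:S}
  \Big|\int_{\Phi_t(S)}|\tilde X|^2-\int_S|\tilde X|^2\Big|\lesssim\eps .
\end{equation}
Consider a set of the form $S=\{re:|e|=1,\ 0<r<r_0(e)\}$, with measurable
$r_0$ taking values in $[0,\infty]$. On each ray, one of the sets $S$ and
$\Phi_t(S)$ contains the other. We split the directions accordingly and
apply \eqref{eq:S} to both parts of $S$. This shows that the integral of
$|\tilde X|^2$ over the symmetric difference $S\triangle\Phi_t(S)$ is
$O(\eps)$.

Up to a null set, the convex set $\Omega$ is the difference of two such
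sets. We may therefore replace $\Phi_t(\Omega)$ by $\Omega$ in
\eqref{eq:PhiOmega}. With \eqref{eq:X}, item 2 follows.
\end{proof}

\section{Optimality}\label{sec:opt}

We again consider the initial condition \eqref{eq:initial}, data with a
fixed bandwidth $\Lambda$, and $\delta=\Lambda\eps\le\delta_0$.

\begin{theorem}[Optimality]\label{thm:opt}
Let Assumption \ref{ass} hold.
\begin{enumerate}
\item {\bf The strain.} If $C\equiv0$, then
  $\sup_t\|u^\eps-w^\eps\|\lesssim_\Lambda\eps\|f\|$. Suppose that
  $C\not\equiv0$. Let $M>0$ and $K\ge0$ be polynomials on $\R^n$ of any
  degree, which may depend on $\eps$. Let $w$ solve
  $M(D)\del_t^2w+K(D)w=0$ with data $(f,0)$. Then
  \[
    \limsup_{t\to\infty}\|u^\eps(t)-w(t)\|\ge(1-C_0\Lambda\eps)\|f\|,
  \]
  where $C_0$ depends only on $n$ and $\gamma$.
\item {\bf The rate.} If $\chi\not\equiv0$ and $f\ne0$, then
  $\liminf_{\eps\to0}\eps^{-1}\sup_t\Err(t)>0$.
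\item {\bf The weight.} Suppose that the Taylor term of degree six of
  $\mu-\tilde\mu$ does not vanish identically. For every
  $\theta\in[0,1/2)$ there is $f\in L^1$ with bandwidth $\Lambda$ and
  $(1+|x|)^\theta f\in L^2$ such that
  $\limsup_{\eps\to0}\eps^{-1}\sup_t\Err(t)=\infty$.
\end{enumerate}
\end{theorem}

The term of degree six in item 3 is that of $\mu$ plus $CE$. If
$C\not\equiv0$, the hypothesis therefore holds for all admissible $E$,
with at most one exception.

\begin{proof}
{\em Item 1.} If $C\equiv0$, then $p\equiv0$. By \eqref{eq:rel} and
\eqref{eq:mutilde}, $\mu=\tilde\mu=A$ near $0$, and Proposition
\ref{prop:Bloch} gives the claim.

Now let $C(\xi)\ne0$ for some $\xi\in\R^n$. We first show that
$\mu(s\xi)$ does not coincide with a rational function $R(s)$ for small
real $s$. Assume that it does. The operators $L(s\xi)-R(s)$, from
$H^1_\per(Y)$ to its dual, are compact perturbations of the isomorphism
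$L(0)+1$. They depend holomorphically on $s\in\C$ away from the poles of
$R$. By the analytic Fredholm theorem \cite[Theorem VI.14]{RS}, such a
family either has a non-trivial kernel at every point or is invertible
outside a discrete set. The second case is excluded by the small real
values of $s$. Thus $R(s)$ is an eigenvalue of $L(s\xi)$ whenever $s$ is
not a pole.

For $k=k'+\ri k''$ with real $k',k''$, the real part of the quadratic
form of $L(k)$ is
\[
  \avg{a_Y(\nabla+\ri k')\psi\cdot\overline{(\nabla+\ri k')\psi}}
  -\avg{(a_Yk''\cdot k'')\,|\psi|^2}.
\]
Hence $\Re R(s)\ge-\gamma^{-1}|\xi|^2|s|^2$. Near a pole, the real part
of $R$ would be unbounded from below, so $R$ is a polynomial. The same
inequality shows that its degree is at most two. This contradicts
$R(s)=A(\xi)s^2+C(\xi)s^4+\dots$.

It follows that the analytic function $\omega_\eps^2-K/M$ vanishes only
on a null set in $\{|\xi|_A\le\Lambda\}$. For $\alpha>0$ and
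$\alpha'\ge0$ with $\alpha\ne\alpha'$, the mean of
$(\cos t\alpha-\cos t\alpha')^2$ over $t\in(0,\infty)$ is at least $1$.
By Plancherel's identity and dominated convergence, the mean of
$\|\Re V(t)f-w(t)\|^2$ is at least $\|f\|^2$. Proposition
\ref{prop:Bloch} concludes the argument.

\smallskip
{\em Item 2.} Choose $\tau>0$ such that $\cos(\tau\sqrt\kappa)\ne1$ for
all positive eigenvalues $\kappa$ of $L(0)$, and let $t=\eps\tau$. By
\eqref{eq:shift}, $w^\eps(\Phi_t(\cdot),t)=f+O(\eps^2)$ in $L^2$. With
$T(k)=1-\cos(\tau\sqrt{L(k)})$ we have
\[
  \|u^\eps(t)-f\|^2=\int\avg{|T(\eps\xi)1|^2}\,|\hat f(\xi)|^2\,d\xi .
\]
We insert $1=\psi_k-\ri\chi_k+O(|k|^2)$ and use $T(k)\psi_k=O(|k|^2)$.
The resolvent of $L(k)$ is norm continuous in $k$, so $T(k)\to T(0)$
strongly as $k\to0$. Therefore
\[
  \eps^{-2}\|u^\eps(\eps\tau)-f\|^2\to
  \int\avg{|T(0)\chi_\xi|^2}\,|\hat f(\xi)|^2\,d\xi .
\]
The limit is positive, since $T(0)$ is injective on functions with mean
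zero and $\chi_\xi\ne0$ for almost every $\xi$.

\smallskip
{\em Item 3.} Let $\phi\neq0$ be real with bandwidth $\Lambda$, and let
$\hat\phi$ be smooth and supported away from $0$. Put $t=\eps^{-4}$ and
$d^\eps=\Re(V(t)-W(t))\phi$. We use linear coordinates in which
$A(k)=k\cdot k$.

By hypothesis, $t(\omega_\eps-\tilde\omega_\eps)$ converges uniformly on
the support of $\hat\phi$ to a function $\kappa$ that is homogeneous of
degree five and not identically zero. On the same set,
$\sin^2(t(\omega_\eps+\tilde\omega_\eps)/2)$ converges weakly to $1/2$,
since the gradient of $\omega_\eps+\tilde\omega_\eps$ stays away from
zero. The formula for a difference of cosines gives
\[
  \|d^\eps\|^2\to2\int\sin^2(\kappa/2)\,|\hat\phi|^2\,d\xi>0 .
\]

Both group velocities have modulus $1+O(\eps^2)$. Applying $\Delta_\xi$
to $\hat d^\eps$ therefore shows that
$\|(|x|^2-t^2)d^\eps\|\lesssim_\phi\eps^2t^2$. For a large fixed $N$, at
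least half of $\|d^\eps\|^2$ is thus carried by the set
$\{|x|^2\ge(1-N\eps^2)t^2\}$. A fixed fraction is carried by the
intersection $S$ of this set with one of the $2n$ cones
$\{x\cdot e\ge|x|/\sqrt n\}$, $e\in\{\pm e_1,\dots,\pm e_n\}$. Let
$x_0=\sqrt n\,N\eps^{-2}e$. For small $\eps$ and $x\in S$,
\[
  |x+x_0|^2\ge(1-N\eps^2)t^2+2N\eps^{-2}|x|\ge t^2 ,
\]
so $\Phi_t$ is the identity on $S+x_0$. For the datum
$f=\phi(\cdot-x_0)$, Proposition \ref{prop:Bloch} now shows that
$\Err(t)$ is bounded from below independently of $\eps$. On the other
hand,
\[
  \|f\|_{L^1}+\|(1+|x|)^\theta f\|\lesssim_\phi\eps^{-2\theta}.
\]
Consider the Banach space of real functions with bandwidth $\Lambda$,
equipped with this norm. On this space, the linear map that sends $f$ to
the error at time $\eps^{-4}$, divided by $\eps$, has norm
$\gtrsim_\phi\eps^{2\theta-1}$. This tends to infinity, and the uniform
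boundedness principle yields the claim.
\end{proof}

\end{document}
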